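\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\lh}{lh}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\res}{\mathbin{\upharpoonright}}

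\title{Singularizing a Successor Cardinal Adds Cohen Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume GCH and let $\lambda$ be the successor of a regular cardinal. We prove that every outer model which gives $\lambda$ countable cofinality, keeps it uncountable and preserves $\lambda^+$ contains a Cohen generic subset of $\lambda$. If $\lambda$ becomes a countable union of ground model sets of size less than a regular $\kappa<\lambda$, the outer model also contains a generic for $\Col(\kappa,\lambda)\times\Add(\kappa,\lambda^+)$. No measure and no diamond sequence is used. We then show that the subforcings of size at most $\lambda$ of the $\lambda$-supercompact Prikry forcing are exactly the forcings of that size which every such outer model absorbs. We also treat uncountable cofinalities and, under square, successors of singulars.
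\end{abstract}
\maketitle

\section{Introduction}

When a regular cardinal changes its cofinality, which generic objects appear along with the new cofinal sequence? For one particular forcing, this is the problem of finding its subforcings. Here we study the problem for all outer models at once.

For Prikry forcing with a normal measure on $\kappa$, nothing else appears. By Gitik--Kanovei--Koepke \cite{GKK}, its nontrivial intermediate models are again Prikry extensions, so it adds no Cohen subset of $\kappa$. Cohen sets can be obtained from specially chosen non-normal measures, as shown by Benhamou--Gitik--Hayut \cite{BGH} and Benhamou--Gitik \cite{BGi}. Benhamou--Thei--Weltsch \cite{BTW} extended this study to fine measures on $P_\kappa(\lambda)$. For Magidor's supercompact Prikry forcing $Pr(\U)$, it turned out that the measure need not be specially chosen:

\begin{theorem}[Benhamou--Goldberg \cite{BG}]\label{thm:BG}
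Let $\U$ be a normal measure on $P_\kappa(\lambda)$, where $\lambda>\kappa$ is regular and is not the successor of a cardinal of cofinality less than $\kappa$. If $\diamondsuit(S^\lambda_{\geq\kappa})$ holds, then $Pr(\U)$ adds a generic for each ${<}\kappa$-strategically closed forcing of size at most $\lambda$.
\end{theorem}

Their proof builds a master condition inside the ultrapower. They ask, for $\lambda=\kappa^+$, whether fineness can replace normality and whether GCH can replace diamond.

A separate line of work concerns arbitrary outer models which singularize $\lambda$ and preserve $\lambda^+$. Gitik \cite{Git97}, D\v{z}amonja--Shelah \cite{DS}, Magidor--Sinapova \cite{MS} and Lambie-Hanson \cite{LH} found in such models \emph{pseudo-Prikry sequences}, which diagonalize ground model clubs. These theorems produce imitations of generic objects, and do not produce generic filters. The two lines suggest:

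\begin{question}
Are the generic filters of Theorem \ref{thm:BG} due to the supercompactness measure, or must they appear however the cardinals are singularized?
\end{question}

We show that they must appear. In the following statements $W$ is any outer model of $V$, and $\lambda^+$ and all forcing notions are computed in $V$.

\begin{maintheorem}\label{main1}
Assume GCH in $V$, and let $\lambda$ be the successor of a regular cardinal. Suppose that in $W$, $\lambda$ is an uncountable ordinal of cofinality $\omega$ and $\lambda^+$ is a cardinal. Then $W$ contains a $V$-generic for $\Add(\lambda,1)$, and indeed for every ${<}\lambda$-strategically closed forcing of size at most $\lambda$.
\end{maintheorem}

So the behavior found in \cite{GKK} cannot occur at such a cardinal, by any method of singularization. Namba forcing shows that neither the uncountability of $\lambda$ nor the preservation of $\lambda^+$ can simply be omitted (Section \ref{sec:limits}). When $W$ covers $\lambda$ in the way a supercompact Prikry extension does, we get much more:

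\begin{maintheorem}\label{main2}
Assume GCH in $V$. Let $\kappa<\lambda$ be regular and uncountable, with $\lambda$ not the successor of a cardinal of cofinality less than $\kappa$. Suppose that in $W$, $\lambda$ is uncountable, $\lambda$ is a countable union of members of $P_\kappa(\lambda)^V$, and $\lambda^+$ is a cardinal. Then $W$ contains $V$-generics for:
\begin{enumerate}
\item every ${<}\kappa$-strategically closed forcing of size at most $\lambda$;
\item $\Col(\kappa,\lambda)\times\Add(\kappa,\lambda^+)$.
\end{enumerate}
\end{maintheorem}

Thus every extension of this kind factors through the L\'evy collapse: there is an intermediate model in which $\lambda$ already has size $\kappa$ while $\kappa$ is still regular.

We prove both theorems in more general forms. These allow uncountable cofinalities, and for $\lambda^+$-cc extensions they need no assumption on $2^\lambda$. In particular they answer the two questions of Benhamou and Goldberg (Corollary \ref{cor:prikry}).

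Our third result says that, up to size $\lambda$, the supercompact Prikry forcing adds only what cannot be avoided. It includes non-distributive forcings and successors of singulars.

\begin{maintheorem}\label{main3}
Let $\U$ be a normal measure on $P_\kappa(\lambda)$, where $\lambda=2^{<\lambda}$ is regular, and let $\QQ$ be a forcing of size at most $\lambda$. The following are equivalent:
\begin{enumerate}
\item $Pr(\U)$ adds a $V$-generic for $\QQ$.
\item Every $\lambda^+$-cc forcing which keeps $\lambda$ uncountable and makes it a countable union of members of $P_\kappa(\lambda)^V$ adds a $V$-generic for $\QQ$.
\end{enumerate}
\end{maintheorem}

The equivalence can fail at size $2^\lambda$ (Remark \ref{rem:size}), and we do not classify the subforcings of that size.

Main Theorem \ref{main1} can fail at successors of singulars, by \cite[\S5]{BG}. In Section \ref{sec:singular} we show that under $\square_\mu$ a Cohen subset of $\mu^+$ must still appear.

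\section{Preliminaries}

\subsection{Forcing preliminaries}
We write $q\leq p$ when $q$ is stronger than $p$. The game $G_\gamma(\PP)$ starts from a given condition. In each round $i<\gamma$, Good plays a lower bound $p_i$ for everything played so far, and Bad answers with some $q_i\leq p_i$. Good wins if she can always move. The forcing $\PP$ is \emph{${<}\kappa$-strategically closed} if Good has a winning strategy, from every starting condition, for each $\gamma<\kappa$. Such a forcing is \emph{$\kappa$-distributive}: any intersection of fewer than $\kappa$ dense open sets is dense.

Let $\Fn(A,B,\kappa)$ be the set of partial functions from $A$ to $B$ of size less than $\kappa$, ordered by reverse inclusion. Then $\Col(\kappa,\lambda)=\Fn(\kappa,\lambda,\kappa)$, and $\Add(\kappa,\nu)=\Fn(\nu,2,\kappa)$ for $\nu\geq\kappa$. We identify $\Add(\lambda,1)$ with ${}^{<\lambda}2$.

\subsection{Outer models}
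Throughout, $V\subseteq W$ are transitive models of ZFC with the same ordinals. Cardinal notions, power sets and forcings are computed in $V$ unless $W$ is indicated. The cardinal $\lambda$ is regular and uncountable in $V$, and $H$ denotes $H(\lambda)^V$. We say that $W$ \emph{absorbs} $\PP\in V$ if each $p\in\PP$ belongs to a $V$-generic filter in $W$. We call $\lambda$ \emph{${<}\kappa$-inaccessible} if $|\alpha|^{<\kappa}<\lambda$ for all $\alpha<\lambda$. Under GCH, for regular $\kappa<\lambda$, this says that $\lambda$ is not the successor of a cardinal of cofinality less than $\kappa$.

We will use the hypothesis
\[
2^\lambda=\lambda^+,\quad\text{or}\quad W\text{ is a }\lambda^+\text{-cc generic extension of }V.\tag{$*$}
\]

\begin{definition}\label{def:sing}
Let $\theta\leq\kappa\leq\lambda$ be regular, where $\theta<\lambda$ and $\theta$ is regular in $W$. We call $W$ a \emph{$(\theta,\kappa,\lambda)$-singularization} if:
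\begin{enumerate}
\item[(a)] every sequence in $W$ of fewer than $\theta$ ordinals below $\lambda$ belongs to $V$;
\item[(b)] in $W$, $\lambda$ is the union of $\theta$ many members of $P_\kappa(\lambda)^V$;
\item[(c)] $(*)$ holds and $\cf^W(\lambda^+)\neq(\theta^+)^W$.
\end{enumerate}
\end{definition}

Clause (a) is automatic for $\theta=\omega$. The inequality in (c) holds whenever $\lambda^+$ remains a cardinal and $\theta<|\lambda|^W$.

\begin{fact}[Shelah {\cite[XIII, Lemma 4.9]{She82}}]\label{fact:shelah}
If $\lambda^+$ is a cardinal in $W$, then $W\models\cf(\lambda)=\cf(|\lambda|)$.
\end{fact}

\subsection{The supercompact Prikry forcing}
For $x,y\in P_\kappa(\lambda)$, write $x\prec y$ if $x\subseteq y$ and $|x|<|y\cap\kappa|$. A \emph{stem} is a finite $\prec$-increasing sequence, and $s\prec y$ means that all entries of $s$ are $\prec y$. For a normal measure $\U$ on $P_\kappa(\lambda)$, the conditions of $Pr(\U)$ are pairs $(s,B)$ with $s$ a stem and $B\in\U$. A condition is extended by appending members of $B$ to $s$ and shrinking $B$. The extension is \emph{direct} if $s$ is unchanged. For a fine $\kappa$-complete $\U$ there is a version $Pr_T(\U)$ with $\U$-splitting trees.

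If $\lambda^{<\kappa}=\lambda$, both forcings are $\lambda^+$-cc, add no bounded subsets of $\kappa$, and add a sequence $\langle x_n\mid n<\omega\rangle$ with union $\lambda$. So they yield $(\omega,\kappa,\lambda)$-singularizations.

We use the following standard facts for normal $\U$; see \cite{Mag,Git10} and, for (4), Solovay \cite{Sol}.

\begin{fact}\label{fact:prikry}\
\begin{enumerate}
\item Each sentence is decided by a direct extension of any given condition.
\item For each dense open $D$, each condition has a direct extension all of whose $k$-point extensions lie in $D$, for some $k<\omega$.
\item If $B_{s,\beta}\in\U$ for all stems $s$ and all $\beta<\lambda$, then $\U$ contains the set of $x$ such that $x\in B_{s,\beta}$ whenever $s\prec x$ and $\beta\in x$.
\item The map $x\mapsto\sup x$ is injective on a set in $\U$.
\end{enumerate}
\end{fact}

\section{Constructing generic filters in outer models}

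\subsection{Fast sequences}
The measure will be replaced by the following object.

\begin{definition}
A sequence $\vec x=\langle x_i\mid i<\theta\rangle\in W$ of members of $P_\kappa(H)^V$ is \emph{$\kappa$-fast} if its proper initial segments belong to $V$, and for every $h:H\to H$ in $V$,
\[
h(\vec x\res i)\in x_i\quad\text{for all sufficiently large }i<\theta.
\]
\end{definition}

The next proposition is a variant of the pseudo-Prikry theorems quoted above. The chain of functions in its proof is modeled on the one in \cite{LH}.

\begin{proposition}\label{prop:fast}
If $2^{<\lambda}=\lambda$, then every $(\theta,\kappa,\lambda)$-singularization contains a $\kappa$-fast sequence of length $\theta$.
\end{proposition}

\begin{proof}
Let $\Lambda=P_\kappa(H)^V$, and note that $\Lambda\subseteq H$. Since $|H|=\lambda$, clauses (a) and (b) hold with $H$ in place of $\lambda$. Write $H=\bigcup_{j<\theta}v_j$ with $v_j\in\Lambda$, and put
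\[
w_j=\bigcup\{x\in\Lambda\mid x\in v_k\text{ for some }k\leq j\}.
\]
By (a) and the regularity of $\kappa$, we have $w_j\in\Lambda$. The sets $w_j$ increase, and each member of $\Lambda$ is contained in one of them. In particular, every regular $\tau\in[\kappa,\lambda]$ has $\cf^W(\tau)\leq\theta$.

Let $\mathcal H$ be the set of functions $h:\Lambda\to\Lambda$ in $V$. For $h\in\mathcal H$, let $f_h(j)$ be the least $k<\theta$ with $h(w_j)\subseteq w_k$. Write $\leq^*$ for eventual domination.

\begin{claim}
There is $g:\theta\to\theta$ in $W$ with $f_h\leq^*g$ for all $h\in\mathcal H$.
\end{claim}

\begin{proof}
Suppose not. Then there is $R:\mathcal H\to\mathcal H$ in $W$ with $f_{R(h)}\not\leq^*f_h$ for all $h$. In $V$, fix injections $e_\gamma:\gamma\to\lambda$ for $\gamma<\lambda^+$, and define $h_\gamma\in\mathcal H$ recursively by
\[
h_\gamma(x)=\bigcup\{h_\beta(x)\mid\beta<\gamma,\ e_\gamma(\beta)\in x\}\ \cup\ \bigcup\{k^\gamma_\xi(x)\mid\xi\in x\cap\lambda\}.
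\]
The auxiliary functions $k^\gamma_\xi\in\mathcal H$ are chosen as follows. If $2^\lambda=\lambda^+$, they enumerate all of $\mathcal H$. Otherwise $W$ is a $\lambda^+$-cc extension. We then fix a name for $R$ and let $\langle k^{\beta+1}_\xi\mid\xi<\lambda\rangle$ list the possible values of $R(h_\beta)$. In both cases every $R(h_\beta)$ occurs as some $k^\gamma_\xi$.

Write $f_\gamma=f_{h_\gamma}$. Then $f_{k^\gamma_\xi}\leq^*f_\gamma$, and:
\begin{enumerate}
\item if $\beta<\gamma$ and $e_\gamma(\beta)\in w_j$, then $f_\beta(j)\leq f_\gamma(j)$; hence $f_\beta\leq^*f_\gamma$;
\item for each $\beta$ there is $\gamma$ with $f_\gamma\not\leq^*f_\beta$.
\end{enumerate}

Suppose that $\cf^W(\lambda^+)\leq\theta$. Then we are in the case $2^\lambda=\lambda^+$, so each $f_h$ is dominated by some $f_\gamma$ with $\gamma$ in a fixed cofinal set of size at most $\theta$. Any $\theta$ many functions have a $\leq^*$-bound, contrary to our assumption.

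By (c), then, $\cf^W(\lambda^+)>(\theta^+)^W$. So there is $\delta<\lambda^+$ of $W$-cofinality $(\theta^+)^W$ such that for each $\beta<\delta$, some $\gamma<\delta$ witnesses (2). Let $a\in V$ be cofinal in $\delta$, of order type $\tau=\cf^V(\delta)$. Since $\cf^W(\tau)>\theta$, we have $\tau<\kappa$. Hence some $w_{j^*}$ contains $e_\gamma(\beta)$ for all $\beta<\gamma$ in $a$.

For each $j\geq j^*$, the sequence $\langle f_\beta(j)\mid\beta\in a\rangle$ is nondecreasing by (1). Its values lie below $\theta$, so it is eventually constant. There are only $\theta$ many $j$, so a single $\beta\in a$ lies beyond all the points of stabilization. Then $f_\gamma\leq^*f_\beta$ for all $\gamma<\delta$, contradicting the choice of $\delta$.
\end{proof}

Define $\vec x$ by recursion. Given $\vec x\res i$, which is in $H$ by (a), choose $j_i\geq i$ with $\vec x\res i\in w_{j_i}$, and let $x_i=w_{g(j_i)}$. For $h:H\to H$ in $V$, the claim applied to $x\mapsto h[x]$ gives $h[w_j]\subseteq w_{g(j)}$ for all large $j$. Thus $\vec x$ is $\kappa$-fast.
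\end{proof}

\subsection{Forcings of size $\lambda$}
Woodin's construction, as presented in \cite[\S3]{BG}, moves up a filtration of the forcing and meets at each level the dense set guessed by diamond. We keep the filtration, but at each level we meet every dense set on a short list.

\begin{lemma}\label{lem:tasks}
Let $\kappa<\lambda$ be regular with $\lambda$ ${<}\kappa$-inaccessible, and let $\PP$ be a ${<}\kappa$-strategically closed forcing whose underlying set is contained in $\lambda$. In $V$ there are conditions $s(p,x)\leq p$, for $p\in\PP$ and $x\in P_\kappa(H)$, and sets $t(D,\beta)\in H$, for dense open $D\subseteq\PP$ and $\beta<\lambda$, such that
\[
p\in\beta\ \text{ and }\ t(D,\beta)\in x\quad\Longrightarrow\quad s(p,x)\in D.
\]
\end{lemma}

\begin{proof}
Fix winning strategies $\sigma_\gamma$ for Good in $G_\gamma(\PP)$, for $\gamma<\kappa$. Call $\alpha<\lambda$ \emph{closed} if each $\sigma_\gamma$ answers every position lying in $\PP\cap\alpha$ with a move in $\PP\cap\alpha$. Since $\lambda$ is ${<}\kappa$-inaccessible, there is a club all of whose points of cofinality at least $\kappa$ are closed. A \emph{task} is a pair $(\alpha,E)$ where $\alpha$ is closed and $E$ is a dense subset of $\PP\cap\alpha$. Let $t(D,\beta)$ be a task of the form $(\alpha,D\cap\alpha)$ with $\alpha\geq\beta$.

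Given $p$ and $x$, list the tasks $(\alpha,E)\in x$ with $p\in\alpha$ as $\langle(\alpha_\xi,E_\xi)\mid\xi<\rho\rangle$, where $\rho<\kappa$ and the $\alpha_\xi$ are nondecreasing. Play $G_{\rho+1}(\PP)$ from $p$. Good follows $\sigma_{\rho+1}$, and in round $\xi<\rho$ Bad plays a member of $E_\xi$. This is possible: by induction all earlier moves lie in $\PP\cap\alpha_\xi$, so Good's move in round $\xi$ lies there too. Let $s(p,x)$ be Good's move in round $\rho$.
\end{proof}

Suppose in addition that Good has a winning strategy in $G_\theta(\PP)$. Fix one, and fix a starting condition $p$. Let $\vec x\in W$ be any $\theta$-sequence in $P_\kappa(H)^V$ whose proper initial segments are in $V$. The \emph{run along $\vec x$} is the play $\langle p_i,q_i\mid i<\theta\rangle$ in which Good follows her strategy and $q_i=s(p_i,x_i)$. The play up to and including $p_i$ is computed from $\vec x\res i$ by a single function in $V$. In particular, the run is well defined.

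\begin{theorem}\label{thm:small}
Let $\kappa<\lambda=2^{<\lambda}$, with $\lambda$ ${<}\kappa$-inaccessible, and let $W$ be a $(\theta,\kappa,\lambda)$-singularization. Then $W$ absorbs every ${<}\kappa$-strategically closed forcing $\PP$ of size at most $\lambda$ for which Good has a winning strategy in $G_\theta(\PP)$. The last requirement is automatic if $\theta<\kappa$.
\end{theorem}

\begin{proof}
Take the run along a $\kappa$-fast sequence $\vec x$, starting from any given condition. Let $D\in V$ be dense open. The set $t(D,p_i+1)$ is obtained from $\vec x\res i$ by a function in $V$, so it lies in $x_i$ for large $i$. Then $q_i\in D$. Hence the run generates a $V$-generic filter.
\end{proof}

\subsection{Main Theorem \ref{main1}}
When $\lambda=\mu^+$, the cardinals $\mu$ and $\lambda$ may receive different cofinalities. In that case we build many filters and show that one of them is generic. The argument is reminiscent of Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$.

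\begin{lemma}\label{lem:select}
Assume $(*)$. Let $\PP$ be $\lambda$-distributive of size at most $\lambda$, and let $\rho<\lambda$ be a limit ordinal with $\cf^W(\rho)\notin\{\cf^W(\lambda),\cf^W(\lambda^+)\}$. Suppose that $\langle G_\nu\mid\nu<\rho\rangle\in W$ is a sequence of filters on $\PP$, and that each dense open $D\in V$ meets $G_\nu$ for all large $\nu$. Then some $G_\nu$ is $V$-generic.
\end{lemma}

\begin{proof}
Otherwise, fix in $W$ a cofinal $A\subseteq\rho$ of order type $\cf^W(\rho)$, and for each $\nu\in A$ a dense open $D_\nu\in V$ missing $G_\nu$. Any map from an unbounded subset of $A$ into a limit ordinal of a different $W$-cofinality is bounded on an unbounded set.

Some family $\mathcal D\in V$ of at most $\lambda$ dense open sets contains $D_\nu$ for unboundedly many $\nu\in A$. For a $\lambda^+$-cc extension this follows from the chain condition. If $2^\lambda=\lambda^+$, apply the observation above to an enumeration in $V$ of all dense open sets in length $\lambda^+$.

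Now apply it to an enumeration of $\mathcal D$ in length $\lambda$. This gives $\mathcal D'\subseteq\mathcal D$ in $V$, of size less than $\lambda$, which still contains $D_\nu$ for unboundedly many $\nu$. The dense open set $\bigcap\mathcal D'$ then misses $G_\nu$ for unboundedly many $\nu$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cohen}
Suppose that $\mu^{<\mu}=\mu$, $2^\mu=\mu^+=\lambda$, and $(*)$ holds. Let $\theta=\cf^W(\lambda)<\lambda$, and assume:
\begin{enumerate}
\item every sequence in $W$ of fewer than $\theta$ ordinals below $\lambda$ is in $V$;
\item $\cf^W(\lambda^+)\neq(\theta^+)^W$;
\item if $\cf^W(\mu)>\theta$, then $\cf^W(\lambda^+)\neq\cf^W(\mu)$.
\end{enumerate}
Then $W$ absorbs every ${<}\lambda$-strategically closed forcing $\PP$ of size at most $\lambda$.
\end{theorem}

\begin{proof}
We have $\theta\leq\mu$, and $\cf^W(\mu)\geq\theta$ by (1). For each $z\in P_\lambda(H)$, fix in $V$ a surjection $e_z:\mu\to z\cup\{\emptyset\}$.

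Suppose first that $\cf^W(\mu)=\theta$. Let $\alpha$ and $\nu$ range over cofinal subsets of $\lambda$ and $\mu$ of size $\theta$. The sets $e_\alpha[\nu]$ cover $\lambda$, so $W$ is a $(\theta,\mu,\lambda)$-singularization. Theorem \ref{thm:small} applies with $\kappa=\mu$.

Suppose now that $\cf^W(\mu)>\theta$. Since $W$ is a $(\theta,\lambda,\lambda)$-singularization, it contains a $\lambda$-fast sequence $\langle z_i\mid i<\theta\rangle$. Apply Lemma \ref{lem:tasks} with $\kappa=\mu$, and fix a starting condition. For $\nu<\mu$, let $\langle p^\nu_i,q^\nu_i\mid i<\theta\rangle$ be the run along $\langle e_{z_i}[\nu]\mid i<\theta\rangle$, and let $G_\nu$ be the filter it generates. The ordinal
\[
\beta_i=\sup\{p^\nu_i+1\mid\nu<\mu\}<\lambda
\]
is obtained from $\vec z\res i$ by a function in $V$. So for each dense open $D\in V$ there is $i$ with $t(D,\beta_i)\in z_i$. For all large $\nu$ we then have $t(D,\beta_i)\in e_{z_i}[\nu]$, and hence $q^\nu_i\in D$. By (3) and Lemma \ref{lem:select}, some $G_\nu$ is $V$-generic.
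\end{proof}

Under the hypotheses of Main Theorem \ref{main1} we have $\theta=\omega$, and $\lambda^+$ is regular in $W$ and greater than both $\omega_1^W$ and $\mu$. So Main Theorem \ref{main1} follows. Note that when $\lambda^+$ is preserved the assumption $2^\mu=\lambda$ is necessary, since $\Add(\lambda,1)$ collapses $2^\mu$ to $\lambda$.

\subsection{Main Theorem \ref{main2}}
We next construct a generic for a forcing of size $2^\lambda$. Its conditions cannot all be coded in $H$. As in the Engelking--Kar{\l}owicz theorem \cite{EK}, we index the coordinates by ${}^\lambda2$ and act on all coordinates with a given initial segment at once. An action may undo earlier ones, and we use the odd terms of a fast sequence to protect the coordinates that matter.

\begin{theorem}\label{thm:large}
Let $\kappa<\lambda=2^{<\lambda}$, with $\lambda$ ${<}\kappa$-inaccessible. Every $(\theta,\kappa,\lambda)$-singularization absorbs $\QQ=\Fn({}^\lambda2,\lambda,\kappa)$, the ${<}\kappa$-support product of $2^\lambda$ copies of $\Col(\kappa,\lambda)$. Hence it absorbs $\Col(\kappa,\lambda)\times\Add(\kappa,2^\lambda)$.
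\end{theorem}

\begin{proof}
The second assertion follows from the first: keep $\kappa$ many coordinates, and on the others record only whether the value is $0$. By homogeneity it suffices to find one generic for $\QQ$.

For $0<\alpha<\lambda$ we make two definitions in $V$.
\begin{itemize}
\item A \emph{task of height $\alpha$} is a triple $(\alpha,J,E)$, where $J:\alpha\to{}^\alpha2$ is injective and $E$ is a dense subset of $\Fn(\alpha,\alpha,\kappa)$. Tasks belong to $H$.
\item A \emph{state of height $\alpha$} is a pair $(F,y)$, where $y\in P_\kappa(\alpha)$ and $F:{}^\lambda2\to\alpha$ is such that $F(X)$ depends only on $X\res\alpha$. It is then also a state of every greater height.
\end{itemize}

Let $\vec x$ be $\kappa$-fast. For $i<\theta$, let $\beta_i^-=\sup(\{1\}\cup\{\beta_k\mid k<i\})$, and let $\beta_i<\lambda$ be the least ordinal above $\beta^-_i$ and above the heights of all tasks in $x_{2i}$. Thus $\beta_i^-$ is computed in $V$ from $\vec x\res2i$, and $\beta_i$ from $\vec x\res(2i+1)$.

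We modify a state in $\theta$ stages, starting with $F\equiv0$ and $y=\emptyset$. At every limit moment, $y$ is the union of its earlier values, and $F(X)$ is its eventual value if there is one, and $0$ otherwise. Stage $i$ begins with a state of height $\beta_i^-$. It treats the tasks in $x_{2i}$ of height at least $\beta_i^-$, in nondecreasing order of height. At a given moment of stage $i$, call $X\in{}^\lambda2$ \emph{protected} if
\[
X\res\beta_i=K(\xi)\quad\text{for some }\xi\in y\text{ and some }K:\beta_i\to{}^{\beta_i}2\text{ in }x_{2i+1}.
\]

When the task $(\alpha,J,E)$ comes up, the current state has height $\alpha$. Let $a$ be the set of $\xi<\alpha$ such that $J(\xi)$ has a protected extension. There are fewer than $\kappa$ pairs $(K,\xi)$ as above and $J$ is injective, so $|a|<\kappa$. For $\xi\in a$, let $p(\xi)$ be the common value of $F$ on the extensions of $J(\xi)$. Then $p\in\Fn(\alpha,\alpha,\kappa)$, and we choose $e\in E$ extending $p$. For each $\xi\in\dom(e)$, reset $F(X)=e(\xi)$ for all $X\supseteq J(\xi)$. Then add $\dom(e)$ to $y$. The result is a state of height $\alpha$, and $F$ has not changed at any protected $X$.

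All choices are made using a well-order in $V$. So each proper initial part of the construction takes place in $V$ and has length less than $\kappa$, and we do obtain states at limit moments. Let $F_i$ be the value of $F$ at the end of stage $i$, and let
\[
G=\{q\in\QQ\mid q\subseteq F_i\text{ for all sufficiently large }i<\theta\}.
\]
This is a filter. We show that it meets each dense open $D\in V$.

Since $\lambda^{<\kappa}=\lambda$, a closure argument in $V$ gives distinct $X_\xi\in{}^\lambda2$, for $\xi<\lambda$, such that every condition supported on $\{X_\xi\mid\xi<\lambda\}$ has an extension in $D$ supported on that set. For $e\in\Fn(\lambda,\lambda,\kappa)$, define $e^*\in\QQ$ by $e^*(X_\xi)=e(\xi)$. Put
\[
J_\alpha=\langle X_\xi\res\alpha\mid\xi<\alpha\rangle,\qquad
E_\alpha=\{e\in\Fn(\alpha,\alpha,\kappa)\mid e^*\in D\}.
\]
Since $\lambda$ is ${<}\kappa$-inaccessible, $(\alpha,J_\alpha,E_\alpha)$ is a task for all $\alpha$ of cofinality at least $\kappa$ in some club. Let $t(\beta)$ be the first task of this form with height at least $\beta$. By fastness there is $i_0$ such that
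\[
t(\beta_i^-)\in x_{2i}\quad\text{and}\quad J_{\beta_i}\in x_{2i+1}\qquad\text{for all }i\geq i_0.
\]
At stage $i_0$ we treat $t(\beta^-_{i_0})$. This yields $e$ with $e^*\in D$, and right after this step $e^*\subseteq F$ and $\dom(e)\subseteq y$. At every later moment, say in stage $i$, the function $K=J_{\beta_i}$ witnesses that $X_\xi$ is protected for each $\xi\in\dom(e)$. So $e^*\subseteq F$ from then on, and $e^*\in G\cap D$.
\end{proof}

Theorems \ref{thm:small} and \ref{thm:large}, with $\theta=\omega$, give Main Theorem \ref{main2}. For $\lambda=\kappa^+$ the covering hypothesis often comes for free:

\begin{corollary}
Assume GCH and let $\kappa$ be regular. Suppose that $W$ has no new bounded subsets of $\kappa$, that $\kappa$ is singular in $W$, and that $(\kappa^+)^W=\kappa^{++}$. Then $W$ absorbs $\Add(\kappa^+,1)$ and $\Col(\kappa,\kappa^+)\times\Add(\kappa,\kappa^{++})$.
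\end{corollary}

\begin{proof}
Let $\lambda=\kappa^+$. By Fact \ref{fact:shelah}, $\lambda$ and $\kappa$ have the same cofinality $\theta<\kappa$ in $W$. Clause (b) of Definition \ref{def:sing} follows as in the proof of Theorem \ref{thm:cohen}. A sequence in $\lambda$ of length less than $\theta$ is bounded, so an injection in $V$ turns it into a bounded sequence in $\kappa$. This gives (a). Clause (c) is clear.
\end{proof}

\begin{corollary}\label{cor:prikry}
Let $\kappa<\lambda=2^{<\lambda}$, with $\lambda$ regular and ${<}\kappa$-inaccessible, and let $\U$ be any fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$. Every extension by $Pr_T(\U)$ absorbs $\Add(\kappa,2^\lambda)$ and all ${<}\kappa$-strategically closed forcings of size at most $\lambda$.
\end{corollary}

Thus, for every fine measure $\U$ on $P_\kappa(\kappa^+)$, the forcing $Pr_T(\U)$ adds a Cohen subset of $\kappa^+$ if and only if $2^\kappa=\kappa^+$. Letting the first Prikry point select the starting condition turns absorption of a forcing of size at most $\lambda$ into a projection onto its completion. This answers both questions in \cite[\S3.1]{BG}.

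\begin{remark}
The introduction of the preprint \cite{BTW} lists $\Add(\kappa,\kappa^{++})$ among the forcings that are never weak projections of $Pr_T(\U)$ for $\U$ on $P_\kappa(\kappa^+)$. Corollary \ref{cor:prikry} shows that this item is incorrect when $2^\kappa=\kappa^+$. Our proofs do not depend on results from that paper.
\end{remark}

\section{Subforcings of the supercompact Prikry forcing}

In this section $\U$ is a normal measure on $P_\kappa(\lambda)$ and $\lambda=2^{<\lambda}$ is regular. Let $G\subseteq Pr(\U)$ be generic with Prikry sequence $\vec x$, and put $\delta_n=\sup x_n$. Recall that $(\vec x\res n,B)\in G$ whenever $B\in\U$ contains $x_m$ for all $m\geq n$. Every club of $\lambda$ in $V$ contains almost all $\delta_n$.

By Fact \ref{fact:prikry}(4) there is $z:\lambda\to P_\kappa(\lambda)$ in $V$ with $z(\delta_n)=x_n$ for large $n$. Let $\Sigma$ be the set of stems, and let $\Sigma_\delta$ be the set of stems whose entries are subsets of $z(\delta)$. Then $|\Sigma_\delta|<\kappa$.

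The first lemma recovers Prikry points from other ordinals. Similar bounding arguments appear in \cite[\S4]{BG}; see also \cite{Wel} for the related maximality of $\vec x$.

\begin{lemma}\label{lem:decode}
Let $\dot g$ name a function $g:\Sigma\cup\omega\to\lambda$. There is a club $E\subseteq\lambda$ in $V$ such that for all large $n$ and all $a\in\omega\cup\{\vec x\res k\mid k\leq n\}$:
\begin{enumerate}
\item if no condition with stem $\vec x\res n$ forces $\dot g(a)<\alpha$ for any $\alpha<\lambda$, then $g(a)\geq\delta_n$;
\item if $\delta_{n-1}\leq g(a)<\delta_n$, then $\delta_{n-1}=\max(E\cap(g(a)+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in\Sigma$ and $a\in\Sigma\cup\omega$. If some $(s,B)$ forces $\dot g(a)<\alpha$ for some $\alpha<\lambda$, put $b(s,a)=\alpha$ and $B_{s,a,\beta}=B$ for all $\beta<\lambda$. Otherwise put $b(s,a)=0$, and use the Prikry property to choose $B_{s,a,\beta}\in\U$ with $(s,B_{s,a,\beta})\Vdash\dot g(a)\geq\beta$.

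By Fact \ref{fact:prikry}(3), for all large $n$ the condition $(\vec x\res n,B_{\vec x\res n,a,\beta})$ belongs to $G$ for every $a$ as in the statement and every $\beta\in x_n$. This proves (1). It also shows that $g(a)<\delta_n$ implies $g(a)<b(\vec x\res n,a)$.

Let $h(\delta)=\sup\{b(s,a)\mid s\in\Sigma_\delta,\ a\in\Sigma_\delta\cup\omega\}<\lambda$, and let $E$ be the club of closure points of $h$. For large $n$ we have $\delta_{n-1}\in E$, and $g(a)<\delta_n$ implies $g(a)<h(\delta_{n-1})$. The next point of $E$ after $\delta_{n-1}$ exceeds $h(\delta_{n-1})$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:cof}
If $|\QQ|\leq\lambda$ and $K\in V[G]$ is $V$-generic for $\QQ$, then $\cf^{V[K]}(\lambda)\geq\kappa$.
\end{lemma}

\begin{proof}
Otherwise $\cf^{V[K]}(\lambda)=\omega$, because regular cardinals below $\kappa$ remain regular in $V[G]$. Apply Lemma \ref{lem:decode}(2) to a cofinal $\omega$-sequence in $V[K]$. It follows that $V[K]$ contains an unbounded set $Y\subseteq\{\delta_n\mid n<\omega\}$. Thus $Y\setminus C$ is bounded for every club $C\in V$.

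Assume $\QQ\subseteq\lambda$, and let $\dot Y$ be a $\QQ$-name for $Y$ which is forced to be unbounded. For $q\in\QQ$ and $\eta<\lambda$, choose $\beta(q,\eta)>\eta$ which some extension of $q$ forces into $\dot Y$. Let $C$ be the club of closure points of $\beta$. If $q\in\eta\in C$, then $\beta(q,\eta)$ lies strictly between $\eta$ and the next point of $C$. By density $Y\setminus C$ is unbounded, a contradiction.
\end{proof}

We now extract two ground model properties of a small subforcing. The first is a form of the indecomposability used in \cite[\S5]{BG}. The second is a form of the predistributivity of \cite{BTW}.

\begin{lemma}\label{lem:two}
Let $\QQ\subseteq\lambda$ be separative, and let $\dot K$ be a $Pr(\U)$-name for a $V$-generic filter on $\QQ$. There is $q_0\in\QQ$ such that for every $q\leq q_0$:
\begin{enumerate}
\item There is a $\kappa$-complete ultrafilter $u_q$ on $\RO(\QQ)$ containing $q$ such that for each maximal antichain $A\subseteq\QQ$, we have $\bigvee(A\cap\alpha)\in u_q$ for some $\alpha<\lambda$.
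\item For each family $\mathcal A$ of fewer than $\kappa$ maximal antichains, there are $r\leq q$ and a decomposition $\mathcal A=\bigcup_{k<\omega}\mathcal A_k$ such that for each $k$, the conditions lying below a member of every $A\in\mathcal A_k$ are dense below $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $q$ that no condition forces into $\dot K$ is open, and $K=\dot K^G$ misses it. So some $q_0$ has no extension in this set. Fix $q\leq q_0$ and a condition $p$ forcing $q\in\dot K$.

(1) Identify $K$ with the ultrafilter it generates on $\RO(\QQ)$. For a stem $s$, let $u^s$ consist of those $b\in\RO(\QQ)$ which some condition with stem $s$ forces into $\dot K$. By the Prikry property, the $\kappa$-completeness of $\U$ and the genericity of $\dot K$, this is a $\kappa$-complete ultrafilter.

Suppose that (1) fails. For each $s$ with $q\in u^s$, choose a maximal antichain $A_s$ with $\bigvee(A_s\cap\alpha)\notin u^s$ for all $\alpha<\lambda$. Take $G$ containing $p$. Let $g(s)$ be the member of $A_s\cap K$ for these $s$, and let $g$ be $0$ elsewhere. Then $g\in V[K]$. Apply Lemma \ref{lem:decode} to the natural name for $g$, obtaining $E$.

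For large $n$ we have $q\in u^{\vec x\res n}$, so $g(\vec x\res n)\geq\delta_n$ by part (1) of that lemma. By part (2), $\max(E\cap(g(\vec x\res n)+1))=\delta_m$ for some $m\geq n$. In $V[K]$ define
\[
\Phi(\delta)=\{\sup(E\cap(g(s)+1))\mid s\in\Sigma_\delta\}.
\]
This set has size less than $\kappa$. For large $n$, the set $\Phi(\delta_{n-1})$ contains some $\delta_m$ with $m\geq n$. So the closure of a single late $\delta_n$ under $\Phi$ is an unbounded subset of $\lambda$ in $V[K]$. Its size there is at most $\kappa$, and is less than $\kappa$ if $\kappa$ is regular in $V[K]$. Either way $\cf^{V[K]}(\lambda)<\kappa$, contradicting Lemma \ref{lem:cof}.

(2) By Fact \ref{fact:prikry}(2) and $\kappa$-completeness, there are a direct extension $p^*$ of $p$ and numbers $k_A$, for $A\in\mathcal A$, such that each $k_A$-point extension of $p^*$ decides the member of $A\cap\dot K$. Let $\mathcal A_k=\{A\mid k_A=k\}$, and take $G$ containing $p^*$. For each $k$, the function sending $A\in\mathcal A_k$ to the member of $A\cap K$ is in $V$. Some $r\leq q$ in $K$ forces this statement. The conditions deciding the $k$th function are dense below $r$, and by separativity they lie below all its values.
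\end{proof}

\begin{theorem}\label{thm:least}
If $|\QQ|\leq\lambda$ and $Pr(\U)$ adds a $V$-generic for $\QQ$, then every $(\omega,\kappa,\lambda)$-singularization $W$ contains a $V$-generic for $\QQ$.
\end{theorem}

\begin{proof}
We may assume that $\QQ\subseteq\lambda$ is separative. Take $q_0$ and the ultrafilters $u_q$ from Lemma \ref{lem:two}. In $V$, extend each antichain $a\in H$ of $\QQ$ to a maximal antichain $A(a)$. Let $\langle y_n\mid n<\omega\rangle\in W$ be $\kappa$-fast. Given $q_n$, define $q_{n+1}$ in three steps, making all choices by a well-order in $V$.
\begin{enumerate}
\item[(i)] Choose $q'\leq q_n$ below $\bigvee a$ for all antichains $a\in y_n$ with $\bigvee a\in u_{q_n}$. This is possible because $u_{q_n}$ is $\kappa$-complete.
\item[(ii)] Apply Lemma \ref{lem:two}(2) to $q'$ and $\{A(a)\mid a\in y_n\text{ is an antichain}\}$, obtaining $r\leq q'$ and a decomposition $\langle\mathcal A^n_k\mid k<\omega\rangle$.
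\item[(iii)] Choose $q_{n+1}\leq r$ below a member of each antichain in $\bigcup_{m,k\leq n}\mathcal A^m_k$. This requires meeting finitely many open sets, each dense below $r$.
\end{enumerate}

Let $A\in V$ be a maximal antichain, and let $\alpha_n$ be least with $\bigvee(A\cap\alpha_n)\in u_{q_n}$. The set $A\cap\alpha_n$ is obtained from $\vec y\res n$ by a function in $V$. So $a=A\cap\alpha_n$ belongs to $y_n$ for some $n$. By (i), $q_{n+1}\leq\bigvee a$. By (iii), some later $q_m$ lies below a member of $A(a)$, and this member must then belong to $a$. Hence the filter generated by the $q_n$ meets $A$.
\end{proof}

Theorem \ref{thm:least} gives the implication (1)$\Rightarrow$(2) of Main Theorem \ref{main3}. The converse holds because $Pr(\U)$ is one of the forcings described in (2).

\begin{remark}\label{rem:size}
If $\U'\neq\U$ is another normal measure on $P_\kappa(\lambda)$, then $V[G]$ contains no generic for $Pr(\U')$. Indeed, let $\vec x\,'$ be its sequence. By Lemma \ref{lem:decode}(2), almost every $\sup x'_k$ is some $\delta_n$. So $\U$ and $\U'$ have the same image under $\sup$. By Fact \ref{fact:prikry}(4) they are isomorphic, and being normal they are equal. Thus Main Theorem \ref{main3} fails at size $2^\lambda$ whenever there are two normal measures on $P_\kappa(\lambda)$.
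\end{remark}

\begin{question}
Which forcings of size $2^\lambda$, besides that of Theorem \ref{thm:large}, are absorbed by every $(\omega,\kappa,\lambda)$-singularization?
\end{question}

\section{Singularizing without Cohen sets}\label{sec:limits}

Namba forcing $\Nm(\lambda)$ consists of the nonempty trees $T\subseteq{}^{<\omega}\lambda$ in which every node has an extension with $\lambda$ immediate successors. It gives $\lambda$ cofinality $\omega$. The following is proved by fusion, in the spirit of the minimality results of Bukovsk\'y and Copl\'akov\'a-Hartov\'a \cite{BC}.

\begin{proposition}\label{prop:namba}
$\Nm(\lambda)$ adds no $V$-generic for $\Add(\lambda,1)$.
\end{proposition}

\begin{proof}
Say that $r\in{}^{<\lambda}2$ \emph{escapes} $R\subseteq{}^{<\lambda}2$ if no member of $R$ extends $r$. Call $R$ \emph{nowhere dense} if the conditions escaping it are dense.

Every $\lambda$-sequence in ${}^{<\lambda}2$ has a subsequence of length $\lambda$ with nowhere dense range. Indeed, if its range is not nowhere dense, fix $r$ with no escaping extension. For each $\xi<\lambda$ select one term extending $r^\frown0^{\xi\,\frown}1$. The selected terms form a nowhere dense set.

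Let $T$ force that $\dot c\in{}^\lambda2$ has all its proper initial segments in $V$. For $s\in{}^{<\omega}\lambda$ we define conditions $T_s$ and sequences $c_s$ with $T_s\Vdash c_s\subseteq\dot c$. Start with $T_\emptyset=T$ and $c_\emptyset=\emptyset$. Given $T_s$, pick a node $t_s\in T_s$ with $\lambda$ successors. For each successor $t_s{}^\frown\beta$, choose a condition below $T_s$ whose stem extends it and which decides $\dot c\res(\lh(c_s)+\beta+1)$. Keep $\lambda$ many $\beta$ for which the decided values form a nowhere dense set $R_s$. List the conditions and values, in increasing order of $\beta$, as $T_{s^\frown\xi}$ and $c_{s^\frown\xi}$ for $\xi<\lambda$. Note that every entry of $s$ is less than $\lh(c_s)$.

The nodes $t_s$ generate a condition $S\leq T$. It forces that for some unbounded $b\in{}^\omega\lambda$, every $T_{b\res n}$ is in the generic filter. So $S$ forces that no initial segment of $\dot c$ escapes $R=\{c_s\mid s\in{}^{<\omega}\lambda\}$. It remains to see that $R$ is nowhere dense.

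Given $r_0$, choose $r_{n+1}\supsetneq r_n$ escaping $R_s$ for all $s$ with $c_s\subseteq r_n$. There are fewer than $\lambda$ such $s$, so this is possible. Suppose that $\bigcup_nr_n\subseteq c_s$. If $c_{s\res k}\subseteq r_k$, then $c_{s\res(k+1)}$ is comparable with $r_{k+1}$ and does not extend it, so $c_{s\res(k+1)}\subseteq r_{k+1}$. By induction $c_s\subseteq r_{\lh(s)}$, a contradiction. Thus $\bigcup_nr_n$ escapes $R$.
\end{proof}

Assume GCH, let $\lambda$ be $\omega_1$ or $\omega_2$, and let $W$ be an extension by $\Nm(\lambda)$. The conclusion of Theorem \ref{thm:cohen} fails, so hypothesis (2) or (3) fails. In either case $\cf^W(\lambda^+)=\omega_1^W$.

For $\lambda=\omega_2$ no reals are added, and the only hypothesis of Main Theorem \ref{main1} that fails is the preservation of $\lambda^+$. For $\lambda=\omega_1$ we get $\lambda^+=\omega_1^W$, and the only one that fails is the uncountability of $\lambda$. The latter example also shows that hypothesis (2) of Theorem \ref{thm:cohen} is needed.

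Hypothesis (1) is needed as well. The extension by $\Add(\omega,1)*\dot{\Col}(\omega_1,\lambda^+)$, where $\lambda=\mu^+\geq\omega_2$, satisfies (2) and (3) with $\theta=\omega_1$. It has the $\omega_1$-approximation property \cite{Ham}, so it has no new subset of $\lambda$ whose proper initial segments all lie in $V$.

\begin{question}
Can hypothesis (3) be removed from Theorem \ref{thm:cohen}?
\end{question}

\section{Successors of singulars}\label{sec:singular}

Suppose that $\mu$ is a singular limit of $\mu$-strongly compact cardinals and $\cf(\mu)<\kappa$. Benhamou and Goldberg \cite[\S5]{BG} show that Prikry forcing with a normal measure on $P_\kappa(\mu^+)$ adds no Cohen subset of $\mu^+$. Square rules out every example of this kind. It also makes hypothesis (1) of Theorem \ref{thm:cohen} unnecessary. The proof runs Woodin's construction in a reduced power, using a square sequence to pass limit stages.

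\begin{theorem}\label{thm:square}
Assume $\square_\mu$, $2^\mu=\mu^+=\lambda$ and $(*)$. Suppose that there is a regular $\rho<\mu$, different from $\cf(\mu)$, with
\[
\cf^W(\lambda)<\cf^W(\rho)\neq\cf^W(\lambda^+).
\]
Then $W$ absorbs every $\lambda$-closed forcing $\PP$ of size at most $\lambda$.
\end{theorem}

\begin{proof}
Work first in $V$, with $\PP\subseteq\lambda$ and $p\in\PP$. Note that $\rho$ is uncountable. Let $\langle C_\beta\rangle$ be a $\square_\mu$-sequence, and fix $\tau$ such that $S=\{\beta\mid\cf(\beta)=\rho,\ \otp(C_\beta)=\tau\}$ is stationary. Remove the first $\tau+1$ points from each $C_\beta$ of order type greater than $\tau$. The sequence remains coherent, and now $\acc(C_\beta)\cap S=\emptyset$ for all $\beta$.

By Shelah \cite{She10}, $2^\mu=\mu^+$ implies diamond on every stationary subset of $\mu^+$ consisting of points of cofinality other than $\cf(\mu)$. Let $\langle A_\beta\mid\beta\in S\rangle$ witness $\diamondsuit(S)$.

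We define $f_\beta:\rho\to\PP$ for $\beta<\lambda$ so that:
\begin{enumerate}
\item if $\alpha<\beta$, then $f_\beta(\nu)\leq f_\alpha(\nu)$ for all large $\nu<\rho$;
\item if $\beta\notin S$ and $\alpha\in\acc(C_\beta)$, then $f_\beta(\nu)\leq f_\alpha(\nu)$ for all $\nu<\rho$.
\end{enumerate}
Let $f_0\equiv p$ and $f_{\beta+1}=f_\beta$. At a limit $\beta$, the sequence $\langle f_\alpha\mid\alpha\in\acc(C_\beta)\rangle$ is pointwise decreasing, by coherence and (2). There are three cases.

If $\beta\notin S$ and $\acc(C_\beta)$ is unbounded in $\beta$, let $f_\beta$ be a pointwise lower bound of this sequence.

If $\acc(C_\beta)$ is bounded, then $\cf(\beta)=\omega$. Choose an increasing cofinal sequence $\langle\beta_n\rangle$ with $\beta_0=\max(\acc(C_\beta)\cup\{0\})$. For all large $\nu$ the conditions $f_{\beta_n}(\nu)$ decrease, and we let $f_\beta(\nu)$ be a lower bound for them. For the other $\nu$, let $f_\beta(\nu)=f_{\beta_0}(\nu)$.

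If $\beta\in S$, choose an increasing cofinal sequence $\langle\gamma_\nu\mid\nu<\rho\rangle$ in $\acc(C_\beta)$. Let $f_\beta(\nu)$ be an extension of $f_{\gamma_\nu}(\nu)$, chosen in $A_\beta$ if possible. To check (1) for $\alpha<\beta$, fix $\gamma_{\nu_0}>\alpha$. Then $f_\beta(\nu)\leq f_{\gamma_\nu}(\nu)\leq f_{\gamma_{\nu_0}}(\nu)\leq f_\alpha(\nu)$ for all large $\nu$.

Let $D$ be dense open. There is $\beta\in S$ such that $A_\beta=D\cap\beta$ is dense in $\PP\cap\beta$ and every $f_\alpha$ with $\alpha<\beta$ takes values in $\beta$. Then $f_\beta(\nu)\in D$ for all $\nu$.

In $W$, let $\langle\alpha_i\mid i<\cf^W(\lambda)\rangle$ be increasing and cofinal in $\lambda$. Since $\cf^W(\lambda)<\cf^W(\rho)$, for all large $\nu$ the conditions $f_{\alpha_i}(\nu)$ decrease with $i$. They generate a filter $G_\nu$ containing $p$. By (1) and the previous paragraph, each dense open $D\in V$ meets $G_\nu$ for all large $\nu$. Lemma \ref{lem:select} completes the proof.
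\end{proof}

\begin{corollary}
Assume GCH and $\square_\mu$, and let $\lambda=\mu^+$. If $\lambda^+$ is a cardinal in $W$ and $W\models\cf(\lambda)<|\lambda|$, then $W$ contains a $V$-generic for $\Add(\lambda,1)$.
\end{corollary}

\begin{proof}
Let $\theta=\cf^W(\lambda)$. By Fact \ref{fact:shelah}, $|\lambda|^W$ is singular in $W$. So it is at most $\mu$, and it exceeds $(\theta^{++})^W$. Apply Theorem \ref{thm:square}, taking for $\rho$ one of $(\theta^+)^W$ and $(\theta^{++})^W$ which differs from $\cf(\mu)$.
\end{proof}

\end{document}
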